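\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newcommand{\bd}{\mathbb{D}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\di}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\kker}{\operatorname{Ker}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\lrg}{\mathrm{(LRG)}}
\newcommand{\utbm}{\mathrm{(UTB)}_*}
\newcommand{\utbp}{\mathrm{(UTB)}_+}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Similarity to a normal operator]
{Polynomially bounded and power bounded operators and their similarity to a normal operator}
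\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kupin proved that, under trace class conditions, an operator which is similar to a contraction and has linear resolvent growth is similar to a normal operator. He asked whether this test extends to polynomially bounded and to power bounded operators. We answer both questions.

The test is valid for all polynomially bounded operators with a given spectrum $\s$ if and only if $\s\cap\bd$ is a finite union of Carleson sequences. Kupin's theorem follows for this larger class under a weaker trace condition, and the trace norm cannot be replaced by any weaker symmetric norm. For power bounded operators the test fails, even for rank one perturbations of unitary operators.
\end{abstract}

\maketitle

\section*{Introduction}

A Hilbert space operator $L$ which is similar to a normal operator has linear resolvent growth,
$$
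\cc_1(L)=\sup_{z\notin\s(L)}\|(L-z)^{-1}\|\,\di(z,\s(L))<\infty.\eqno{\lrg}
$$
The converse is false in general \cite{ma}. Benamara and Nikolski \cite{bn} proved it for contractions with finite defects whose spectrum is not the whole closed unit disk $\ovl\bd$. One can neither allow nuclear defects here \cite{kt}, nor replace contractions by arbitrary rank one perturbations of unitary operators \cite{nt}.

Kupin \cite{ku1,ku2} found a substitute for the finiteness of the defects. Put $b_\mu(z)=(z-\mu)/(1-\ovl\mu z)$ and write $L\in\utbm$ if
$$
\sup_{\mu\in\bd}\tr|I-b_\mu(L)^*b_\mu(L)|<\infty.\eqno{\utbm}
$$
Let $L_c$ be the complete part of $L$ (see Section \ref{s11}). The main theorem of \cite{ku2} deduces similarity to a normal operator from the following hypotheses: $L$ is similar to a contraction, $\s(L)\ne\ovl\bd$, $L\in\lrg$, $L_c\in\utbm$, and $I-(L^*)_c^*(L^*)_c$ is nuclear. That paper ends by asking whether such tests work for polynomially bounded or power bounded operators. Both classes are strictly larger than the class of operators similar to contractions \cite{pi}.

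For polynomially bounded operators, the trace conditions can be replaced by a condition on the spectrum alone, and this condition is exact. A set is called $N$-Carleson if it is a union of $N$ Carleson (interpolating) sequences.

\begin{theorem}\label{th1}
For a nonempty compact set $\s\subset\ovl\bd$, the following are equivalent:
\begin{itemize}
\item[\it i)] $\s\cap\bd$ is $N$-Carleson for some $N$;
\item[\it ii)] every polynomially bounded operator $L\in\lrg$ with $\s(L)=\s$ is similar to a normal operator;
\item[\it iii)] every contraction $T\in\lrg$ with $\s(T)=\s$ is similar to a normal operator.
\end{itemize}
\end{theorem}

Nothing is assumed about the defects or the multiplicities of the eigenvalues. To recover the theorem of \cite{ku2}, we need only the positive parts of the operators in $\utbm$. Write $L\in\utbp$ if
$$
\cc_+(L)=\sup_{\mu\in\bd}\tr\,(I-b_\mu(L)^*b_\mu(L))_+<\infty.\eqno{\utbp}
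$$

\begin{theorem}\label{th2}
Let $L$ be polynomially bounded, and let $\s(L)\cap\bd$ be at most countable. If $L\in\lrg$ and $L_c\in\utbp$, then $\s(L)\cap\bd$ is $N$-Carleson and $L$ is similar to a normal operator.
\end{theorem}

Countability is not listed among the hypotheses of \cite{ku2}, but it is implicit in the proof given there, and it cannot be omitted; see Section \ref{s23}. The next two results show that neither the trace norm nor polynomial boundedness can be relaxed in the natural way.

\begin{theorem}\label{th3}
Let $\fs$ be a symmetrically normed ideal whose norm is not equivalent to the trace norm, for instance $\fs_p$ with $p>1$. There is a complete contraction $T\in\lrg$ such that $\s(T)\cap\bd$ is discrete,
$$
\sup_{\mu\in\bd}\|I-b_\mu(T)^*b_\mu(T)\|_\fs<\infty,
$$
and $T$ is not similar to a normal operator.
\end{theorem}

\begin{theorem}\label{th4}
For every $\ep>0$ there is a complete operator $L$ such that
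\begin{itemize}
\item[\it i)] $L$ is a rank one perturbation of a unitary operator;
\item[\it ii)] $\sup_{k\ge0}\|L^k\|\le1+\ep$ and $\cc_1(L)\le1+\ep$;
\item[\it iii)] $\s(L)$ consists of a Carleson sequence and the point $1$;
\item[\it iv)] $L$ is not similar to a normal operator.
\end{itemize}
\end{theorem}

The examples of Nikolski and Treil \cite{nt} have spectrum on the unit circle, so they are not power bounded, by van Casteren's theorem quoted below. Power bounded operators with Carleson spectrum which are not similar to contractions were obtained from conditional bases by Le Merdy \cite{lm}; see also \cite[Sect.~4]{gam}. The point of Theorem \ref{th4} is to combine power boundedness and $\lrg$ with a perturbation of rank one.

A few words on the proofs and their sources are in order. The implication i)$\Rightarrow$ii) uses neither the functional model nor the corona theorem. It combines Carleson interpolation with an averaging device going back to Drury \cite{dr}. Two special cases were known: spectrum on the circle \cite{vc}, and absolutely continuous operators annihilated by an interpolating Blaschke product (see \cite{gam} and the references there, where finite products of these and similarity to a contraction are also treated). Theorem \ref{th2} refines a determinant estimate from \cite{ku2}; for contractions, the $N$-Carleson property was derived from the trace condition in \cite{ku1}.

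The implication iii)$\Rightarrow$i) has two cases. Large clusters of points are handled by the conditional basis construction of Markus \cite{ma}; compare \cite[Sect.~3.2]{bn} and \cite{kt}. In the remaining case we place on the given spectrum a counterexample to the operator-valued Carleson embedding theorem, modelled on those of Nazarov, Pisier, Treil and Volberg \cite{ntv,nptv}. Theorem \ref{th4} rests on a matrix indexed by a binary tree, which is large but is bounded along every branch. The eigenvalues are positioned so that each power and each resolvent involves only one branch.

Section \ref{s1} collects preliminaries. Section \ref{s2} contains the positive results. In Section \ref{s3} we complete the proof of Theorem \ref{th1} and prove Theorem \ref{th3}. Section \ref{s4} is devoted to Theorem \ref{th4} and to corollaries.

\section{Preliminaries}\label{s1}

\subsection{}\label{s11}
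Hilbert spaces are complex and separable, and $R_z(L)=(L-z)^{-1}$. An operator $L$ is polynomially bounded with constant $M$ if $\|p(L)\|\le M\sup_\bd|p|$ for all polynomials $p$, and power bounded if $\sup_{k\ge0}\|L^k\|<\infty$. By $L_c$ we denote the restriction of $L$ to the closed span of its eigenvectors with eigenvalues in $\bd$, and $L$ is complete if $L=L_c$. In \cite{ku2} all root vectors are included in the complete part, which only makes the trace conditions stronger. The letters $C,c$ stand for positive constants that may change from line to line.

If $L$ is similar to a normal operator, there is a $\kappa$ such that
\begin{equation}\label{e11}
\Big\|\sum\pm x_j\Big\|\le\kappa\Big\|\sum x_j\Big\|,\qquad
\Big\|\sum x_j\Big\|^2\le\kappa^2\sum\|x_j\|^2
\end{equation}
for all signs and all finite families of eigenvectors $x_j$ with distinct eigenvalues.

Let $L\in\lrg$ and let $\la$ be an isolated point of $\s(L)$. Then $\la$ is a simple pole of the resolvent, and its Riesz projection satisfies
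\begin{equation}\label{e12}
\|P_\la\|\le\cc_1(L),\qquad LP_\la=\la P_\la .
\end{equation}

\begin{theorem}[van Casteren \cite{vc}]\label{tvc}
A power bounded operator $L$ with $\s(L)\subset\bt$ and $\|R_z(L)\|\le C/(1-|z|)$ for $z\in\bd$ is similar to a unitary operator.
\end{theorem}

\subsection{}\label{s12}
The facts in this subsection can be found in \cite{ga,nk}. A set $\La\subset\bd$ is a Carleson sequence if $\inf_{\mu\in\La}\prod_{\la\in\La\setminus\{\mu\}}|b_\mu(\la)|>0$; finite sets are allowed. By Carleson's theorem, there is then a constant $A$ such that any data of modulus at most $1$ on $\La$ are interpolated by a function in $H^\infty$ of norm at most $A$. For an arbitrary $\La\subset\bd$ put
$$
\Phi_\La(z)=\sum_{\la\in\La}(1-|b_z(\la)|^2)=\sum_{\la\in\La}\frac{(1-|z|^2)(1-|\la|^2)}{|1-\ovl z\la|^2}.
$$
The set $\La$ is $N$-Carleson for some $N$ if and only if $\Phi_\La$ is bounded on $\bd$. By conformal invariance,
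\begin{equation}\label{e13}
\Phi_\La(z)\le\frac{1+|b_z(w)|}{1-|b_z(w)|}\,\Phi_\La(w),\qquad z,w\in\bd.
\end{equation}

For a half-open dyadic arc $J\subset\bt$ of normalized length $|J|$, let
\begin{align*}
Q_J&=\{r\zeta:\ \zeta\in J,\ 0<1-r\le|J|\},\\
Q_J^+&=\{r\zeta:\ \zeta\in J,\ |J|/2<1-r\le|J|\}.
\end{align*}
The sets $Q_J^+$ partition $\bd$. For every positive measure $\nu$ on $\bd$,
\begin{equation}\label{e14}
\sup_{z\in\bd}\int\frac{1-|z|^2}{|1-\ovl z\la|^2}\,d\nu(\la)\asymp\sup_J\frac{\nu(Q_J)}{|J|}
\end{equation}
with absolute constants. A family $\cf$ of dyadic arcs is called Carleson if $\sum_{J\in\cf,\,J\subset\Delta}|J|\le C|\Delta|$ for all dyadic arcs $\Delta$.

\subsection{}
We need two elementary lemmas. The second is a version of \cite[Lemma 2.2]{ku2}.

\begin{lemma}\label{l11}
Let $\s\subset\ovl\bd$, $\La=\s\cap\bd$, $z\in\bd$, $d=1-|z|$, and $\Phi_\La(z)<\infty$. There is a circle $|w-z|=r$, $0<r<d/2$, on which
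$$
\di(w,\s)\ge\frac d{6(1+\Phi_\La(z))}.
$$
\end{lemma}

\begin{proof}
If $|\la-z|<d/2$, then $|b_z(\la)|\le1/2$. So the number $m$ of such points $\la\in\s$ is at most $\frac43\Phi_\La(z)$. Their distances to $z$ cut $[0,d/2]$ into at most $m+1$ intervals. Take for $r$ the midpoint of the longest one. Then $\di(w,\s)\ge d/(4m+4)$ on the circle.
\end{proof}

\begin{lemma}\label{l12}
Suppose that
$$
\|R_z(T)\|\le C\Big(\frac1{\di(z,\s(T))}+\frac1{|1-|z||}\Big),\qquad z\notin\s(T)\cup\bt.
$$
Then $\cc_1(T)\le162\,C$.
\end{lemma}

\begin{proof}
Let $r=\di(z,\s(T))/2$. On the disk $|w-z|\le r$, the function $\|R_w(T)\|^{1/2}$ is subharmonic and is at most $C^{1/2}(r^{-1/2}+|1-|w||^{-1/2})$. Each circle $|w|=t$ meets this disk in a set of length at most $2\pi r$. Hence the mean of $|1-|w||^{-1/2}$ over the disk is at most $8r^{-1/2}$, and $\|R_z(T)\|\le81C/r$.
\end{proof}

\subsection{}
For a bounded self-adjoint $A$, the positive part $A_+$ is defined by the spectral theorem, and $\tr A_+\in[0,\infty]$. This trace does not increase when $A$ is compressed to a subspace. In particular, $\utbp$ passes to restrictions to invariant subspaces. If $\s(L)\subset\ovl\bd$, then
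\begin{equation}\label{e15}
I-b_\mu(L)^*b_\mu(L)=S_\mu^*(I-L^*L)S_\mu,\quad S_\mu=(1-|\mu|^2)^{1/2}(I-\ovl\mu L)^{-1}.
\end{equation}

Let $\fs$ be a symmetrically normed ideal, and let $\varphi(n)$ be the $\fs$-norm of an orthogonal projection of rank $n$, with $\varphi(1)=1$. We use the following facts from \cite[ch.~III]{gk}. The $\fs$-norm is dominated by the trace norm, and is not equivalent to it precisely when $\inf\varphi(n)/n=0$. By the Ky Fan dominance principle,
\begin{equation}\label{e16}
A\ge0,\quad\tr A\le C,\quad\|A\|\le C/n\quad\Longrightarrow\quad\|A\|_\fs\le C\varphi(n)/n.
\end{equation}

\section{Polynomially Bounded Operators}\label{s2}

\subsection{}\label{s21}
{\it Proof of Theorem \ref{th1}, i)$\Rightarrow$ii).}
Let $L\in\lrg$ act on $H$ and be polynomially bounded with constant $M$, and let $\La=\s(L)\cap\bd$ be $N$-Carleson. All points of $\La$ are isolated. We first show that
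\begin{equation}\label{e21}
\sum_{\la\in\La}\|P_\la x\|^2\le C\|x\|^2,\qquad\sum_{\la\in\La}\|P_\la^*x\|^2\le C\|x\|^2,\qquad x\in H.
\end{equation}

Let $F$ be a finite subset of one of the $N$ Carleson sequences, and let $A$ be the interpolation constant of that sequence. For each $\eta\in\{-1,1\}^F$ there is a polynomial $p_\eta$ with $p_\eta(\la)=\eta_\la$ on $F$ and $\sup_\bd|p_\eta|\le2A$. Indeed, take a high Fej\'er mean of an interpolating function and correct it by a small Lagrange polynomial. Let $\mathbb E$ be the average over $\eta$, and put $h_\la=\mathbb E\,\eta_\la p_\eta$.

Since $h_\la(\la)=1$, we have $P_\la=P_\la h_\la(L)$. The functions $\eta\mapsto\eta_\la$ are orthonormal, so \eqref{e12} and Bessel's inequality give
\begin{align*}
\sum_{\la\in F}\|P_\la x\|^2&\le\cc_1(L)^2\sum_{\la\in F}\|h_\la(L)x\|^2\\
&\le\cc_1(L)^2\,\mathbb E\|p_\eta(L)x\|^2\le4A^2M^2\cc_1(L)^2\|x\|^2.
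\end{align*}
The same computation applies to $P_\la^*=P_\la^*h_\la(L)^*$. Adding over the $N$ sequences, we obtain \eqref{e21}.

Let $H_0=\bigoplus_\la P_\la H$ be the external orthogonal sum, and let $D=\bigoplus_\la\la I$ act on it. By the first inequality in \eqref{e21}, $Wx=(P_\la x)_\la$ defines a bounded operator $W:H\to H_0$. By the second one, $V(x_\la)_\la=\sum x_\la$ defines a bounded operator $V:H_0\to H$, because $(\sum x_\la,y)=\sum(x_\la,P_\la^*y)$. Moreover, $WV=I$, $WL=DW$ and $LV=VD$. Hence $H$ is the direct sum of the closed invariant subspaces $VH_0$ and $H_1=\kker W$, and $L$ is similar to $D\oplus L_1$, where $L_1=L|_{H_1}$.

All the $P_\la$ vanish on $H_1$. Therefore $R_z(L)|_{H_1}$ extends analytically to $\bd$, and $\s(L_1)\subset\bt$. The maximum principle on the disk given by Lemma \ref{l11} yields
$$
\|R_z(L_1)\|\le\frac{6\,\cc_1(L)(1+\sup\Phi_\La)}{1-|z|},\qquad z\in\bd.
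$$
By Theorem \ref{tvc}, $L_1$ is similar to a unitary operator. \hfill$\Box$

\subsection{}
We now pass from the trace condition to the geometry of the spectrum. It is essential that the resolvent enters the next estimate only through its logarithm.

\begin{lemma}\label{l21}
Let $\s(L)\subset\ovl\bd$, let $\La_p$ be the set of eigenvalues of $L$ in $\bd$, and let $w\in\bd\setminus\s(L)$. Put $\beta=1+2(1-|w|)\|R_w(L)\|$. Then
$$
\Phi_{\La_p}(w)\le(1+2\log\beta)\,\tr\,(I-b_w(L_c)^*b_w(L_c))_+.
$$
\end{lemma}

\begin{proof}
We have $b_w(L)^{-1}=-\ovl wI+(1-|w|^2)R_w(L)$, so $\|b_w(L)^{-1}\|\le\beta$. Take a finite set $F\subset\La_p$ and one eigenvector for each of its points. Let $B$ be the restriction of $b_w(L)$ to their span. The eigenvalues $t_k$ of $B^*B$ are at least $\beta^{-2}$. Since $\log(1/t)\le(1+\log(1/t))(1-t)$ for $0<t\le1$,
\begin{align*}
\sum_{\la\in F}(1-|b_w(\la)|^2)&\le-\log|\det B|^2=\sum_k\log\frac1{t_k}\\
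&\le(1+2\log\beta)\tr\,(I-B^*B)_+.
\end{align*}
Finally, $I-B^*B$ is a compression of $I-b_w(L_c)^*b_w(L_c)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{th2}.}
The set $\La=\s(L)\cap\bd$ is countable, so Lemma \ref{l21} applies at some point. By \eqref{e13}, $\Phi_{\La_p}$ is finite everywhere. In particular, $\La_p$ has no accumulation points in $\bd$. The isolated points of $\La$ are dense in $\La$ by Baire's theorem, and they are eigenvalues by \eqref{e12}. Hence $\La=\La_p$.

Fix $z\in\bd$ and take $w$ on the circle from Lemma \ref{l11}. Then $|b_z(w)|\le1/2$ and $1-|w|\le\frac32(1-|z|)$. Thus $\beta\le1+18\,\cc_1(L)(1+\Phi_\La(z))$, and \eqref{e13} together with Lemma \ref{l21} gives
$$
\Phi_\La(z)\le3\,\cc_+(L_c)\Big(1+2\log\big(1+18\,\cc_1(L)(1+\Phi_\La(z))\big)\Big).
$$
As $\Phi_\La(z)$ is finite, this bounds it independently of $z$. So $\La$ is $N$-Carleson, and Section \ref{s21} finishes the proof. \hfill$\Box$

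\subsection{}\label{s23}
Let us compare Theorem \ref{th2} with \cite{ku2}. The proof there takes for granted (see \cite[Sect.~3.1]{ku2}) that each point of $\s(L)\cap\bd$ is an eigenvalue of $L$ or the conjugate of an eigenvalue of $L^*$. Under the trace hypotheses of \cite{ku2}, both sets of eigenvalues in $\bd$ are countable, by Lemma \ref{l21} and \eqref{e15}. So, with this assumption made explicit, the main theorem of \cite{ku2} is contained in Theorem \ref{th2}.

The condition $\s(L)\ne\ovl\bd$ alone would not suffice in either theorem. Let $V_0$ be the Volterra operator on $L^2(0,1)$, let $Z$ be multiplication by $z$ on $L^2(\bd)$, and let $T=\frac12(V_0\oplus Z)$. Then $\|T\|=1/2$ and $\s(T)=\frac12\ovl\bd$, so $T\in\lrg$. Neither $T$ nor $T^*$ has eigenvalues, so the trace conditions are void. But $T$ has a nonzero quasinilpotent summand and therefore is not similar to a normal operator.

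\section{Contractions with Non-Carleson Spectrum}\label{s3}

\subsection{}\label{s31}
We first recall Markus's construction in the form we need. Fix a conditional Schauder basis $\{f_j\}$ of a Hilbert space \cite{ba}. Its partial sum projections are uniformly bounded. Hence the multiplier $f_j\mapsto g_jf_j$ on the span of $f_1,\dots,f_n$ has norm at most
\begin{equation}\label{e31}
C\Big(|g|+\sum_{j\le j_0}|g_j|+\sum_{j>j_0}|g_j-g|\Big)
\end{equation}
for any index $j_0\ge0$ and any number $g$, where $C$ does not depend on $n$.

Call a finite sequence $\la_1,\dots,\la_n$ lacunary at $\la_0$ if the numbers $r_j=|\la_j-\la_0|$ are positive and $r_{j+1}\le r_j/4$. Given such a sequence, define $T_nf_j=\la_jf_j$ for $j\le n$.

\begin{lemma}\label{l31}
We have $\|T_n-\la_0\|\le C_0r_1$ and $\cc_1(T_n)\le C_0$, where $C_0$ depends only on the basis. The first inequality in \eqref{e11} cannot hold for a sequence of such operators $T_n$, $n\to\infty$, with one constant $\kappa$.
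\end{lemma}

\begin{proof}
The first bound follows from \eqref{e31}, and the last claim expresses the conditionality of the basis. For the resolvent, assume $\la_0=0$, and put $g_j=(\la_j-z)^{-1}$ and $\delta=\di(z,\s(T_n))$. Let $j_0$ be the last index with $r_j>|z|/2$, or $j_0=0$ if there is none.

For $j<j_0$ we have $r_j>2|z|$, whence $|g_j|\le2/r_j$ and $\delta\le\frac32r_j$. Together with $|g_{j_0}|\le1/\delta$, this gives $\sum_{j\le j_0}|g_j|\le5/\delta$. If $j_0=n$, take $g=0$. Otherwise $\delta\le\frac32|z|$, and we take $g=-1/z$. Then $|g|\le2/\delta$ and
$$
\sum_{j>j_0}|g_j-g|\le\sum_{j>j_0}\frac{r_j}{|z|\delta}\le\frac1\delta.
$$
Now apply \eqref{e31}.
\end{proof}

\subsection{}\label{s32}
We come to the main construction of this section. Let $\cf$ be any family of dyadic arcs, and choose $\la_J\in Q_J^+$ for each $J\in\cf$. The generation $g(J)$ is the number of arcs of $\cf$ strictly containing $J$. Put $a_k=1/(k\log(k+1))$ for $k\ge1$, so that
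\begin{equation}\label{e32}
\sum a_k=\infty,\qquad\sum ka_k^2<\infty.
\end{equation}
In the space $E=\ell^2(\cf)$ with the standard basis $\{e_K\}$, consider the uniformly bounded vectors
$$
w_J=\sum_{K\in\cf,\ K\supsetneq J}a_{g(J)-g(K)}\,e_K.
$$
For $z\in\bd$ put
$$
\beta_J=\beta_J(z)=\frac{(1-|z|^2)^{1/2}(1-|\la_J|^2)^{1/2}}{1-\ovl z\la_J},\qquad|\beta_J|^2=1-|b_z(\la_J)|^2.
$$

\begin{lemma}\label{l32}
There is an absolute constant $C_1$ such that
$$
\sum_{J\in\cf}|\beta_J(z)|^2|(y,w_J)|^2\le C_1\|y\|^2,\qquad y\in E,\ z\in\bd.
$$
\end{lemma}

\begin{proof}
By \eqref{e14}, it is enough to show that, for every dyadic arc $\Delta$,
\begin{equation}\label{e33}
\sum_{J\in\cf,\ J\subset\Delta}|J|\,|(y,w_J)|^2\le C|\Delta|\,\|y\|^2.
\end{equation}
Let $m$ be the number of arcs of $\cf$ strictly containing $\Delta$; then $g(J)\ge m$ in this sum. Write $(y,w_J)=\sum_{i<g(J)}a_{g(J)-i}\,y_{J_i}$, where $J_i\in\cf$ is the arc of generation $i$ containing $J$. Recall that arcs of one generation are disjoint.

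By the Cauchy--Schwarz inequality, the part of $(y,w_J)$ with $i<m$ contributes to the left side of \eqref{e33} at most
$$
|\Delta|\,\|y\|^2\sum_{i<m\le j}a_{j-i}^2\le|\Delta|\,\|y\|^2\sum_kka_k^2.
$$
For a fixed $i\ge m$, we have $J_i\subset\Delta$ and $|J_i|\le2^{m-i}|\Delta|$. The term with this $i$ therefore contributes at most
$$
\sum_ka_k^2\sum_{K\subset\Delta,\ g(K)=i}|K|\,|y_K|^2\le2^{m-i}|\Delta|\,\|y\|^2\sum_ka_k^2.
$$
The square roots of these bounds are summable in $i$, and Minkowski's inequality gives \eqref{e33}.
\end{proof}

Let $k_J(\zeta)=(1-|\la_J|^2)^{1/2}/(1-\la_J\zeta)$. For finitely supported $x=(x_J)_{J\in\cf}$ put
$$
\|x\|_*^2=\sum|x_J|^2+\Big\|\sum x_Jk_Jw_J\Big\|^2_{H^2(E)},
$$
and let $H_\cf$ be the completion in this norm. Define $T_\cf(x_J)=(\la_Jx_J)$. We have
$$
(k_J,k_K)=\frac{(1-|\la_J|^2)^{1/2}(1-|\la_K|^2)^{1/2}}{1-\la_J\ovl\la_K},
$$
and consequently $\big(1-b_z(\la_J)\ovl{b_z(\la_K)}\big)(k_J,k_K)=\beta_J\ovl\beta_K$. This gives the identity
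\begin{equation}\label{e34}
\|x\|_*^2-\|b_z(T_\cf)x\|_*^2=\sum|\beta_Jx_J|^2+\Big\|\sum\beta_Jx_Jw_J\Big\|_E^2 .
\end{equation}
Taking $z=0$, we see that $T_\cf$ extends to a complete contraction on $H_\cf$.

\begin{lemma}\label{l33}
The spectrum of $T_\cf$ is the closure of $\{\la_J\}$, and $T_\cf\in\lrg$. If $\cf$ is not a Carleson family, then $T_\cf$ violates the second inequality in \eqref{e11} for every $\kappa$.
\end{lemma}

\begin{proof}
Let $T$ be the restriction of $T_\cf$ to the vectors supported in a fixed finite subset of $\cf$. Let $z\in\bd\setminus\s(T)$ and $\delta=\min_{\la\in\s(T)}|b_z(\la)|$. By Lemma \ref{l32} and duality, the right side of \eqref{e34} is at most
$$
(1+C_1)\sum|x_J|^2\le(1+C_1)\,\delta^{-2}\|b_z(T)x\|_*^2.
$$
Hence $\|b_z(T)^{-1}\|\le C/\delta$. Since $R_z(T)=(I-\ovl zT)^{-1}b_z(T)^{-1}$ and $|1-\ovl z\la|\le1-|z|^2+|z-\la|$,
$$
\|R_z(T)\|\le\frac C{\delta(1-|z|)}\le C\Big(\frac2{\di(z,\s(T))}+\frac1{1-|z|}\Big).
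$$
For $|z|>1$ we have $\|R_z(T)\|\le1/(|z|-1)$. By Lemma \ref{l12}, $\cc_1(T)$ is bounded by an absolute constant. The first claim follows by density.

Suppose that $\cf$ is not Carleson, and fix $n$. There is a $K_0\in\cf$ whose subarcs in $\cf$ of generation $g(K_0)+n$ have total length greater than $|K_0|/2$. Otherwise, iteration would give $\sum_{J\in\cf,\,J\subset K}|J|\le2n|K|$ for all $K\in\cf$, and $\cf$ would be Carleson. Choose finitely many of these subarcs with total length still greater than $|K_0|/2$. Let $\mathcal G$ consist of them and of all arcs of $\cf$ which contain one of them and lie in $K_0$. Put $x_J=|J|^{1/2}$ for $J\in\mathcal G$, and $x_J=0$ otherwise. Then $\sum|x_J|^2\le(n+1)|K_0|$.

All the numbers $\re(k_J,k_K)$ and $(w_J,w_K)$ are nonnegative. If $J\subset K$, then $\re(1-\la_J\ovl\la_K)\ge|K|/2$ and $|1-\la_J\ovl\la_K|\le C|K|$. So $x_Jx_K\re(k_J,k_K)\ge c|J|$ for such pairs in $\mathcal G$. Further, if $J\in\mathcal G$ and $g(J)=g(K_0)+j$, then
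$$
\sum_{K\in\mathcal G,\ K\supset J}(w_J,w_K)\ge\sum_{1\le l\le k\le j}a_ka_l\ge\tfrac12(a_1+\dots+a_j)^2.
$$
Each generation of $\mathcal G$ has total length at least $|K_0|/2$. Hence
$$
\|x\|_*^2\ge c|K_0|\sum_{j=1}^n(a_1+\dots+a_j)^2,
$$
and $\|x\|_*^2/\sum|x_J|^2\to\infty$ as $n\to\infty$, by \eqref{e32}. The coordinate vectors are eigenvectors with distinct eigenvalues and with bounded norms $(1+\|w_J\|^2)^{1/2}$. This proves the second claim.
\end{proof}

\subsection{}
{\it End of the proof of Theorem \ref{th1}.}
The implication ii)$\Rightarrow$iii) is von Neumann's inequality. Suppose that i) fails, and let $Z$ be a normal operator with spectrum $\s$. It suffices to find a contraction $T$ which violates \eqref{e11} and satisfies $\s(T)\subset\s$ and $\|R_z(T)\|\le C/\di(z,\s)$. Then $T\oplus Z$ disproves iii).

Assume first that the numbers $\#(\s\cap Q_J^+)$ are bounded. Let $\cf$ consist of the arcs for which $\s\cap Q_J^+$ is nonempty, and choose $\la_J$ in this set. Since $\Phi_{\s\cap\bd}$ is unbounded, \eqref{e14} shows that $\cf$ is not Carleson. By Lemma \ref{l33}, we may take $T=T_\cf$.

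Assume now that these numbers are unbounded or that one of them is infinite. Subdividing the sets $Q_J^+$, we find arbitrarily large finite sets $S_1\subset\s\cap\bd$ with $C_0\operatorname{diam}S_1\le1-|\la|$ for all $\la\in S_1$. Every bounded planar set is a union of $q$ subsets whose diameters are at most one eighth of its own, where $q$ is an absolute constant. So, if $\#S_1>q^n$, there are sets $S_1\supset\dots\supset S_{n+1}$, each with at least two points, such that $\operatorname{diam}S_{j+1}\le\frac18\operatorname{diam}S_j$.

Pick $\la_0\in S_{n+1}$, and let $\la_j$ be a point of $S_j$ farthest from $\la_0$. Then $\frac12\operatorname{diam}S_j\le|\la_j-\la_0|\le\operatorname{diam}S_j$, so $\la_1,\dots,\la_n$ is lacunary at $\la_0$. The operator $T_n$ of Lemma \ref{l31} satisfies $\|T_n-\la_0\|\le1-|\la_0|$ and hence is a contraction. We take $T=\bigoplus_nT_n$. \hfill$\Box$

\subsection{}
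{\it Proof of Theorem \ref{th3}.}
Choose integers $n_i$ with $\varphi(n_i)/n_i\le2^{-i}$, and integers $0=m_0<m_1<\dots$ with $2^{m_i-m_{i-1}}\ge n_i$. Let $\cf$ consist of all dyadic arcs of lengths $2^{-m_i}$, $i\ge0$. This family is not Carleson. By Lemma \ref{l33}, only the bound in $\fs$ remains to be checked for $T=T_\cf$.

Fix $z=|z|\zeta$, $\zeta\in\bt$, and put $d=1-|z|$ and $a_0=1$. Let $A_i$ be the positive operator on $\ell^2(\cf)$ with the quadratic form
$$
\sum_{g(K)=i}\Big(|\beta_Kx_K|^2+\Big|\sum_{J\subsetneq K}a_{g(J)-i}\,\beta_Jx_J\Big|^2\Big).
$$
By \eqref{e34}, $I-b_z(T)^*b_z(T)=\iota^*(\sum_iA_i)\iota$, where $\iota:H_\cf\to\ell^2(\cf)$ is the natural contraction. So it is enough to bound $\sum_i\|A_i\|_\fs$.

The terms with different $K$ in the form of $A_i$ involve disjoint sets of coordinates. The term with a given $K$ has trace $\sum_{J\subset K}a_{g(J)-i}^2|\beta_J|^2$. Since $|\beta_J|^2\le4|J|/d$, it follows that
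$$
\|A_i\|\le C2^{-m_i}/d,\qquad\tr A_i=\sum_{k\ge0}a_k^2s_{i+k},\qquad\text{where } s_j=\sum_{g(J)=j}|\beta_J|^2.
$$
Summing the estimate $|\beta_J|^2\le Cd|J|(d+|J|+\di(\zeta,J))^{-2}$ over one generation gives $s_j\le C\min(1,2^{m_j}d)$.

Let $q$ be the least index with $2^{-m_q}\le d$. Then $s_j\le C\min(1,2^{j-q+1})$, and
$$
\sum_{i\le q}\|A_i\|_\fs\le\sum_{i\le q}\tr A_i\le C\sum_{k\ge0}(k+3)a_k^2<\infty.
$$
For $i>q$ we have $\tr A_i\le C$ and $\|A_i\|\le C2^{m_q-m_i}\le C/n_i$. Hence $\|A_i\|_\fs\le C2^{-i}$ by \eqref{e16}. None of the constants depends on $z$. \hfill$\Box$

\section{Proof of Theorem \ref{th4} and Some Corollaries}\label{s4}

\subsection{}
Fix $0<\ep<1/2$ and $n\ge1$. Let $\mathcal T_n$ be the set of dyadic subintervals of $[0,1)$ of length at least $2^{-n}$. Those of length $2^{-n}$ are called leaves. Define a matrix $Y$, with rows indexed by non-leaves $K$ and columns indexed by leaves $J$, by
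$$
Y_{KJ}=(|J|/|K|)^{1/2}\ \text{ if }J\subset K,\qquad Y_{KJ}=0\ \text{ otherwise}.
$$
Rows corresponding to intervals of one length are orthonormal, so $\|Y\|\le\sqrt n$. Testing on a constant vector shows that $\|Y\|=\sqrt n$. The rows of $K'\subset K$ have inner product $(|K'|/|K|)^{1/2}$. Hence the rows corresponding to any nested family of intervals form a matrix of norm at most $(\sum_{k\in\mathbb Z}2^{-|k|/2})^{1/2}=1+\sqrt2$.

On $\ell^2(\mathcal T_n)$ put
$$
X=\begin{bmatrix}0&Y\\Y^*&0\end{bmatrix},\qquad G_n^0=(1+\ep\sqrt n)I+\ep X\ge I,\qquad\|x\|_0^2=(G_n^0x,x).
$$
The matrix $X$ has unit eigenvectors $x^\pm$ with eigenvalues $\pm\sqrt n$ which differ only by the signs of their coordinates. For them,
\begin{equation}\label{e41}
\|x^-\|_0^2=1,\qquad\|x^+\|_0^2=1+2\ep\sqrt n.
\end{equation}

Let $f:\mathcal T_n\to\ovl\bd$. We call an interval $K$ active for $f$ if $|f(J)-f(J')|>n^{-1/2}$ for some $J,J'\in\mathcal T_n$ contained in $K$. We also write $f$ for the operator of multiplication by $f$.

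\begin{lemma}\label{l41}
If no two active intervals are disjoint, then $\|fx\|_0\le(1+3\ep)\|x\|_0$ for all $x$.
\end{lemma}

\begin{proof}
The active intervals are nested. The $(K,J)$ and $(J,K)$ entries of the commutator $[X,f]$ have modulus at most $2Y_{KJ}$ if $K$ is active, and at most $n^{-1/2}Y_{KJ}$ otherwise. Therefore $\|[X,f]\|\le2(1+\sqrt2)+1<6$.

Let $S=(G_n^0)^{1/2}\ge I$ and $B=[S,f]$. Then $SB+BS=\ep[X,f]$, so
$$
B=\ep\int_0^\infty e^{-tS}[X,f]e^{-tS}\,dt,\qquad\|B\|\le3\ep.
$$
It remains to note that $SfS^{-1}=f+BS^{-1}$.
\end{proof}

\subsection{}
Next we attach eigenvalues to the intervals. Enumerate $\mathcal T_n$ by numbers $p(J)=1,2,\dots$ in the order of left endpoints, putting longer intervals first in case of a tie. Thus $p(K)<p(J)$ if $J\subsetneq K$, or if $J$ is disjoint from $K$ and lies to its right. For $\omega\in\bt$ and a small $\tau>0$, put
$$
\theta_J=\sum_{K\supseteq J}\tau^{3p(K)}-\tau^{3p(J)+1},\qquad
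\la_J=\omega\exp\big(i\theta_J-\tau^{3p(J)+2}\big).
$$
In this subsection $\tau\to0$, and the constants may depend on $n$ and $\ep$.

If $J\subsetneq K$, then $\theta_J-\theta_K=\tau^{3p(K)+1}(1+O(\tau^2))$, and so
\begin{equation}\label{e42}
1-\la_K\ovl\la_J=i\tau^{3p(K)+1}(1+O(\tau)).
\end{equation}
Since $|\la-\nu|\le|1-\la\ovl\nu|$ in $\bd$, it follows that
\begin{equation}\label{e43}
|\la_J-\la_{J'}|\le C\tau^{3p(K)+1},\qquad J,J'\subset K.
\end{equation}
Now let $J\subset K$ and $J'\subset K'$, where $K\cap K'=\emptyset$. Let $K''$ be the first interval in our enumeration that contains exactly one of $J$ and $J'$. Then $p(K'')\le\min(p(K),p(K'))$ and $|\theta_J-\theta_{J'}|=\tau^{3p(K'')}(1+O(\tau))$. Hence, for small $\tau$,
\begin{equation}\label{e44}
|1-\la_J\ovl\la_{J'}|\ge|\la_J-\la_{J'}|\ge\tfrac12\tau^{3\min(p(K),p(K'))}.
\end{equation}

Let $\La_n=\{\la_J\}$, and let $L_n$ be multiplication by $\la_J$ on $(\ell^2(\mathcal T_n),\|\cdot\|_0)$.

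\begin{lemma}\label{l42}
For all sufficiently small $\tau$, we have $\sup_{k\ge0}\|L_n^k\|\le1+3\ep$ and $\cc_1(L_n)\le1+3\ep$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{l41}. Let $K$ and $K'$ be disjoint, with $K$ to the left of $K'$.

Take $f(J)=\la_J^k$. If $K'$ is active, then $k\ge c\tau^{-3p(K')-1}$ by \eqref{e43}. Every $J\subset K$ has $p(J)\le p(K')-1$, so
$$
|f(J)|=\exp(-k\tau^{3p(J)+2})\le\exp(-c\tau^{-2}).
$$
Thus $K$ is not active once $\tau$ is small, uniformly in $k$.

Take $f(J)=\di(z,\La_n)/(\la_J-z)$, where $z\notin\La_n$. Then
$$
|f(J)-f(J')|\le\frac{|\la_J-\la_{J'}|}{|\la_J-z|}.
$$
If $K$ is active, \eqref{e43} gives a $J\subset K$ with $|\la_J-z|\le C\tau^{3p(K)+1}$. The same holds for $K'$. By \eqref{e44}, they cannot both be active once $\tau$ is small, uniformly in $z$.
\end{proof}

We now approximate $G_n^0$ by a matrix of the special form that produces a rank one perturbation. Put
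$$
u_K=i\ep\tau^{3p(K)}|K|^{-1/2}\ \text{ for non-leaves }K,\qquad v_J=\tau|J|^{1/2}\ \text{ for leaves }J.
$$
Define the remaining $u_J$ and $v_J$ by requiring that
$$
2u_J\ovl v_J=(1+\ep\sqrt n)(1-|\la_J|^2)\quad\text{for all }J\in\mathcal T_n.
$$
Then $u_J=O(\tau^{3p(J)})$ and $v_J=O(\tau)$ for all $J$, and $v_J=O(\tau^2)$ for non-leaves. Consider the Hermitian matrix
\begin{equation}\label{e45}
(G_n)_{KJ}=\frac{u_K\ovl v_J+v_K\ovl u_J}{1-\la_K\ovl\la_J}.
\end{equation}

\begin{lemma}\label{l43}
$G_n\to G_n^0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
The diagonals coincide. For $K\ne J$, write $(G_n)_{KJ}=\Theta_{KJ}+\ovl{\Theta_{JK}}$, where $\Theta_{KJ}=u_K\ovl v_J/(1-\la_K\ovl\la_J)$. If $K$ and $J$ are disjoint, then $\Theta_{KJ}=O(\tau)$ by \eqref{e44}. In the other cases we use \eqref{e42}. It gives $\Theta_{KJ}=O(\tau^3)$ if $K\subsetneq J$, and $\Theta_{KJ}=O(\tau)$ if $J\subsetneq K$ and $J$ is not a leaf. If $J\subsetneq K$ is a leaf, it gives $\Theta_{KJ}=\ep Y_{KJ}+O(\tau)$.
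\end{proof}

\subsection{}
{\it Proof of Theorem \ref{th4}.}
For each $n$, carry out the construction with $\omega=\omega_n=\exp(i2^{-n})$, and index the numbers $u,v$ by the points of $\La=\bigcup_n\La_n$. Choose $\tau=\tau_n$ successively, so small that Lemma \ref{l42} applies and
\begin{itemize}
\item[\it a)] $\La_n$ lies within distance $2^{-n}/10$ of $\omega_n$, and $\|G_n-G_n^0\|\le\ep/2$;
\item[\it b)] $\sum_{\la\in\La_n}(|u_\la|^2+|v_\la|^2)\le4^{-n}\ep/16$;
\item[\it c)] each of the numbers $1-|\la|$ is at most half of the preceding one, when $\La$ is listed block by block in the order $p$.
\end{itemize}
By c), $\La$ is a Carleson sequence \cite[ch.~VII]{ga}. Its closure is $\La\cup\{1\}$.

Define $G_{\la\nu}$ by formula \eqref{e45} for all $\la,\nu\in\La$. If $\la\in\La_n$ and $\nu\in\La_m$ with $n\ne m$, then a) gives $|1-\la\ovl\nu|\ge\frac142^{-(n+m)/2}$. By b), the entries of $G$ outside the diagonal blocks have Hilbert--Schmidt norm at most
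$$
8\Big(\sum_n2^n\sum_{\la\in\La_n}|u_\la|^2\Big)^{1/2}\Big(\sum_n2^n\sum_{\la\in\La_n}|v_\la|^2\Big)^{1/2}\le\frac\ep2.
$$
Thus $G$ differs from $\bigoplus G_n^0\ge I$ by an operator of norm at most $\ep$ on $\ell^2(\La)$. For finitely supported $x$ put $\|x\|^2=\sum G_{\la\nu}x_\la\ovl x_\nu$. Then
\begin{equation}\label{e46}
(1-\ep)\|x\|_0^2\le\|x\|^2\le(1+\ep)\|x\|_0^2,
\end{equation}
where $\|\cdot\|_0$ now denotes the norm of the orthogonal sum of the blocks.

Let $H$ be the completion in the norm $\|\cdot\|$, and let $L(x_\la)=(\la x_\la)$. This operator is complete, and by \eqref{e46} it is similar to $\bigoplus L_n$. Lemma \ref{l42} shows that $\s(L)=\La\cup\{1\}$, and that $\sup\|L^k\|$ and $\cc_1(L)$ are at most
$$
(1+3\ep)\Big(\frac{1+\ep}{1-\ep}\Big)^{1/2}.
$$
After renaming $\ep$, this gives ii) and iii). Claim iv) follows from \eqref{e41}, \eqref{e46} and \eqref{e11}.

Finally, $u(x)=\sum u_\la x_\la$ and $v(x)=\sum v_\la x_\la$ are nonzero bounded functionals on $H$, by b) and \eqref{e46}. Formula \eqref{e45} gives
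$$
\|x\|^2-\|Lx\|^2=2\re\big(u(x)\ovl{v(x)}\big).
$$
So $L$ is isometric on the hyperplane $\kker u$. As $L$ is invertible, $L(\kker u)$ is also a closed hyperplane. Therefore $L|_{\kker u}$ extends to a unitary operator $U$ on $H$, and $L-U$ has rank one. \hfill$\Box$

\subsection{}
We finish with three corollaries. The first extends Corollaries 4.1 and 4.2 of \cite{ku2}.

\begin{corollary}
Let $L$ be polynomially bounded, with $\s(L)\ne\ovl\bd$. Suppose that $L\in\utbp$; this holds, for instance, if $(I-L^*L)_+$ has finite rank. Then $L$ is similar to a normal operator if and only if $L\in\lrg$.
\end{corollary}

\begin{proof}
By \eqref{e15}, the rank of $(I-b_\mu(L)^*b_\mu(L))_+$ does not depend on $\mu$, and this operator is at most $I$. This justifies the example.

If $L\in\utbp$, then $(I-L^*L)_+$ is compact. So, for each $z\in\bd$, the operator $L-z$ is bounded below on a subspace of finite codimension. It is invertible for some $z\in\bd$. By the constancy of the index and the analytic Fredholm theorem, $\s(L)\cap\bd$ is discrete. Now apply Theorem \ref{th2}.
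\end{proof}

\begin{corollary}
The main theorem of \cite{ku2} and its finite defect case are false for power bounded operators, even when the spectrum in $\bd$ is a Carleson sequence of eigenvalues.
\end{corollary}

\begin{proof}
For the operator of Theorem \ref{th4}, both $I-L^*L$ and $I-LL^*$ have rank at most $2$. Also, $\|b_\mu(L)\|\le1+2\sup_k\|L^k\|$. Hence $L=L_c\in\utbm$ by \eqref{e15}, and $I-(L^*)_c^*(L^*)_c$ has finite rank.
\end{proof}

By Theorem \ref{th1}, this operator is not polynomially bounded. For completeness, we record the analogue of Theorem \ref{th1} for power bounded operators, which needs only the classical construction of Section \ref{s31}.

\begin{corollary}
Let $\s\subset\ovl\bd$ be compact and nonempty. Every power bounded operator $L\in\lrg$ with $\s(L)=\s$ is similar to a normal operator if and only if $\s\cap\bd$ is finite.
\end{corollary}

\begin{proof}
If $\s\cap\bd$ is finite, \eqref{e21} is trivial, and the rest of Section \ref{s21} uses only power boundedness. If $\s\cap\bd$ has an accumulation point in $\bd$, Theorem \ref{th1} provides a counterexample.

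In the remaining case there are $\la_0\in\bt$ and $\la_j\in\s\cap\bd$ such that the numbers $r_j=|\la_j-\la_0|$ satisfy $r_{j+1}\le(1-|\la_j|)/4$. This sequence is lacunary at $\la_0$; let $T_n$ be the corresponding operators. Apply \eqref{e31} with $g_j=\la_j^k$, $g=\la_0^k$, and with $j_0$ the last index for which $r_j>1/k$. For $j<j_0$ we have $k(1-|\la_j|)\ge4^{j_0-j}$, and for $j>j_0$ we have $|g_j-g|\le kr_j\le4^{j_0+1-j}$. So $\sup_{n,k}\|T_n^k\|<\infty$. By Lemma \ref{l31}, the orthogonal sum of the $T_n$ and a normal operator with spectrum $\s$ is a counterexample.
\end{proof}

One intermediate problem is left open: to describe the sets $\s$ for which the test holds for all power bounded operators that have finite defects and spectrum $\s$.

\end{document}
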